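\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of linear inviscid damping]{A short proof of linear inviscid damping for monotone shear flows in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wei, Zhang and Zhao on linear inviscid damping and scattering near monotone shear flows in a finite channel. Both decay rates and the scattering follow from one pointwise estimate in frequency for the transposed equation.
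\end{abstract}

\maketitle

\section{Introduction}

We study the 2D Euler equations in the channel $\T\times[0,1]$, $\T=\R/2\pi\mathbb Z$, linearized at a shear flow $(u(y),0)$:
\begin{equation}\label{eq:euler}
\pa_t\om+\mathcal L\om=0,\qquad \om|_{t=0}=\om_0,\qquad
\mathcal L=u\pa_x+u''\pa_x(-\Delta)^{-1}.
\end{equation}
The stream function $\psi=(-\Delta)^{-1}\om$ vanishes at $y=0,1$, and the velocity is $V=(V^1,V^2)=(\pa_y\psi,-\pa_x\psi)$. The Fourier coefficients in $x$ satisfy
\[
\pa_t\widehat\om+i\al L_\al\widehat\om=0,\qquad
L_\al=u+u''G_\al,\qquad G_\al=(\al^2-\pa_y^2)^{-1},
\]
where the inverse is taken with Dirichlet conditions.

The decay of $V$ near Couette flow goes back to Orr \cite{Orr} and Case \cite{Case}, and Lin and Zeng \cite{LZ} found its sharp form in Sobolev spaces. Zillinger \cite{Z1,Z2} treated monotone flows under a smallness condition, and showed that the walls limit the regularity of the scattering profile. Wei, Zhang and Zhao \cite{WZZ1} settled the general monotone case by a detailed analysis of the Rayleigh equation and of singular integrals built from its solutions. For non-monotone flows see \cite{WZZ2,BCJ}, and for the nonlinear problem see \cite{BM,IJ,MZ}.

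Simpler approaches have since been found. Jia \cite{J1} differentiates the generalized eigenfunctions in the spectral parameter, in spaces adapted to their singularities, and obtains $L^\infty$ asymptotics for $H^3$ data. Grenier, Nguyen, Rousset and Soffer \cite{GNRS} apply the conjugate operator method to mixing layers on $\T\times\R$. The simplest earlier proof known to us of the decay estimates below is that of Wei, Zhang and Zhu \cite{WZZhu}, who assume that there are no eigenvalues. They use a limiting absorption principle to obtain space-time estimates for the forced equation and for the boundary values of $\pa_y\psi$. They then commute the equation with the vector field $(1/u')\pa_y+i\al t$, and reach the rate $t^{-2}$ by a further argument.

We keep the conventions of \cite{WZZ1}. \emph{Monotone} means that $|u'|\ge c_0>0$. An \emph{embedded eigenvalue} is an eigenvalue in $J=u([0,1])$ of some $L_\al$, $\al\ne0$, acting on $L^2(0,1)$. The projection $P_{\mathcal L}$ to the discrete spectrum acts on the mode $\al$ as the Riesz projection $P_\al$ associated with $\sigma(L_\al)\setminus J$, a set which will be seen to be finite. Finally, for functions of zero mean in $x$,
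\[
\|\om\|_{H^{-1}_xH^k_y}^2=\sum_{\al\ne0}\al^{-2}\|\widehat\om(\al,\cdot)\|_{H^k}^2.
\]

Our purpose is to give a new proof of the following result.

\begin{theorem}[\cite{WZZ1}]\label{thm:main}
Let $u\in C^4([0,1])$ be monotone, and assume that there are no embedded eigenvalues. Let $\om$ solve \eqref{eq:euler} with $\int_\T\om_0\,dx=0$ and $P_{\mathcal L}\om_0=0$. Then, with $C$ depending only on $u$,
\begin{itemize}
\item[1.] if $\om_0\in H^{-1}_xH^1_y$, then
\[
\|V(t)\|_{L^2}\le C\langle t\rangle^{-1}\|\om_0\|_{H^{-1}_xH^1_y};
\]
\item[2.] if $\om_0\in H^{-1}_xH^2_y$, then
\[
\|V^2(t)\|_{L^2}\le C\langle t\rangle^{-2}\|\om_0\|_{H^{-1}_xH^2_y};
\]
\item[3.] if $\om_0\in H^{-1}_xH^k_y$ with $k=0$ or $1$, then there is $\om_\infty\in H^{-1}_xH^k_y$ such that
\[
\|\om(t,x+tu(y),y)-\om_\infty\|_{L^2}\longrightarrow0\quad\text{as }t\to+\infty.
\]
\end{itemize}
\end{theorem}

We add a few comments on the statement and the method.

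\begin{itemize}
\item Unstable eigenvalues are allowed, and $\om_0$ need not vanish on the walls. The convergence in part 3 holds in $L^2$ of the channel, because $\om(t,x+tu(y),y)-\om_0$ gains one derivative in $x$.

\item The proof uses no vector field, no derivative in the spectral parameter and no resolvent estimate uniform in $\al$. The Rayleigh equation enters only through uniqueness arguments. The three parts of the theorem are read off from one inequality, Proposition \ref{prop:main}.

\item Several ingredients are borrowed. The time integrability of the Orr multiplier underlies the perturbative results in \cite{Z1}, and pointwise Fourier bounds away from the walls appear in \cite{J2}. The use of a Volterra equation with a Penrose condition is modeled on linear Landau damping \cite{Pen,MV}. The uniqueness argument in Lemma \ref{lem:penrose} is the one used in \cite{WZZ2,J1,J2}. Lemma \ref{lem:volterra} is a Wiener lemma of the type found in \cite{Jaf,Sj}, and the deduction of part 1 from an $H^1$ bound follows \cite{LZ}. As far as we know, Proposition \ref{prop:main} and the comparison of small with large wave numbers in Section \ref{sec:small} are new.
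\end{itemize}

\section{Sketch of the proof}

After reflecting $y$ if necessary, we have $u'\ge c_0$. Since $L_\al=L_{-\al}$ commutes with complex conjugation, it is enough to consider $\al\ge1$ and $t\ge0$. Constants depend only on $u$, and $A\sim B$ means $C^{-1}B\le A\le CB$.

We use the bilinear pairing $(f,g)=\int_0^1fg\,dy$. The transpose of $L_\al$ is
\[
\La_\al=u+G_\al u'',
\]
and $Q_\al=1-P_\al^\top$ denotes the transpose of $1-P_\al$. For $k=0,1,2$, let
\[
\|f\|_k^2=\sum_{j=0}^k\al^{-2j}\|\pa_y^jf\|_{L^2}^2,\qquad
\|g\|_{-k}=\sup_{f\in H^k(0,1),\ \|f\|_k\le1}|(f,g)|.
\]
No boundary condition is imposed on $f$ in the supremum. Multiplication by a $C^k$ function is bounded for $\|\cdot\|_{\pm k}$, uniformly in $\al$. The energy estimate and the equation give $\|\al^2G_\al g\|_2\le C\|g\|_0$, so that by duality
\begin{equation}\label{eq:G}
\|\al^2G_\al g\|_0\le C\|g\|_{-2}.
\end{equation}

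We measure the size of $g\in L^2(0,1)$ near the frequency $\xi\in\R$ by
\[
N[g](\xi)=\|e^{-i\al\xi u}g\|_{-2}.
\]
We also put $\ka(\xi)=\langle\xi\rangle^{-2}$, and will often use the inequality $\ka*\ka\le C\ka$.

Free transport translates $N$, that is, $N[e^{-i\al tu}g](\xi)=N[g](\xi+t)$. The main estimate says that the transposed flow does the same, up to a convolution with $\ka$.

\begin{proposition}\label{prop:main}
Let $u$ be as in Theorem \ref{thm:main}. For all $\al\ge1$, $g\in L^2(0,1)$, $t\ge0$ and $\xi\in\R$,
\begin{equation}\label{eq:main}
N\big[e^{-i\al t\La_\al}Q_\al g-e^{-i\al tu}g\big](\xi)\le\frac C\al\,(\ka*N[g])(\xi+t).
\end{equation}
\end{proposition}

The reason for transposing is the boundary. A smooth $g$ has $N[g]=O(\xi^{-2})$ only if it vanishes on the walls. The vorticity need not vanish there, but the test functions $G_\al h$ which define the stream function do.

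In Section \ref{sec:elliptic} we show that $\al^2G_\al$ improves $N$ by the integrable factor $\ka$. For $\al$ at least some fixed $\beta$, Duhamel's formula then gives \eqref{eq:main} at once (Section \ref{sec:large}). For the finitely many $\al<\beta$, we compare $\La_\al$ with $\La_\beta$ instead of with free transport. The difference $\La_\al-\La_\beta$ contains two Green's operators, so it is smoothing of order four. This leads to a Volterra equation in $L^2(0,1)$ whose kernel is $O(t^{-2})$ in operator norm (Section \ref{sec:small}). The absence of embedded eigenvalues is the Penrose condition for this equation.

\section{Spectrum of the linearized operator}

We need only the following classical facts.

\begin{lemma}\label{lem:spec}
The set $\sigma(L_\al)\setminus J=\sigma(\La_\al)\setminus J$ is symmetric about the real axis. It consists of isolated eigenvalues of finite multiplicity, and the corresponding generalized eigenfunctions of $L_\al$ and of $\La_\al$ lie in $H^2\cap H^1_0$. Under the assumptions of Theorem \ref{thm:main}, $L_\al$ has no real eigenvalue.
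\end{lemma}

\begin{proof}
Both operators commute with conjugation and are compact perturbations of multiplication by $u$. Since $\mathbb C\setminus J$ is connected, the analytic Fredholm theorem gives the description of the spectrum. The operators $u''G_\al$ and $G_\al u''$ map $L^2$ to $H^2\cap H^1_0$, and division by $u-c$ preserves this space for $c\notin J$. The claim on generalized eigenfunctions follows by induction along a Jordan chain.

Eigenvalues in $J$ are excluded by assumption. If $L_\al f=cf$ with $c\in\R\setminus J$, then $\zeta=G_\al f/(u-c)\in H^1_0$ solves $((u-c)^2\zeta')'=\al^2(u-c)^2\zeta$. Testing with $\bar\zeta$ gives $\zeta=0$.
\end{proof}

\section{An elliptic estimate}\label{sec:elliptic}

We first collect three properties of the norms.

\begin{lemma}\label{lem:N}
Let $g,h\in L^2(0,1)$. Then
\begin{itemize}
\item[1.] $\|g\|_{-1}^2\le C\|g\|_0\|g\|_{-2}$;
\item[2.] $\ka(\xi-\eta)N[g](\eta)\le C(\ka*N[g])(\xi)$ for all $\xi,\eta$, and in particular $N[g]\le C\ka*N[g]$;
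\item[3.] if $N[h]\le A\,\ka*N[g]$, then $\|h\|_{-k}\le CA\|g\|_{-k}$ for $k=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $z=\al u(y)$ maps $(0,1)$ onto an interval $I$ of length at least $c_0$. It turns $\al^{1/2}\|\cdot\|_k$ into a norm equivalent to that of $H^k(I)$, and $H^k(I)$ has an extension operator to $H^k(\R)$, with constants independent of $\al$. The dual norm is therefore equivalent to the $H^{-k}(\R)$ norm of the extension by zero. With $\mathcal Fg(\eta)=\al^{1/2}\int_0^1e^{-i\al\eta u}g\,dy$, this says that for $k=0,1,2$,
\[
\|g\|_{-k}^2\sim\int_\R\ka(\eta)^k|\mathcal Fg(\eta)|^2d\eta,
\qquad
N[g](\xi)^2\sim\int_\R\ka(\eta-\xi)^2|\mathcal Fg(\eta)|^2d\eta.
\]
Part 1 is now the Cauchy--Schwarz inequality. Part 2 holds because $N[g](\eta)\sim N[g](\eta')$ for $|\eta-\eta'|\le1$.

For $k=0,1$ we have $\ka^k*\ka^2\sim\ka^k$, hence $\|g\|_{-k}\sim\|\langle\xi\rangle^{-k}N[g]\|_{L^2(\R)}$. Part 3 follows if convolution with $\ka$ is bounded for this weighted norm. This is clear for $k=0$. For $k=1$, write
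\[
\langle\xi\rangle^{-1}\ka(\xi-\eta)\langle\eta\rangle\le\ka(\xi-\eta)+\langle\xi\rangle^{-1}\langle\xi-\eta\rangle^{-1},
\]
and note that the last kernel belongs to $L^2(\R^2)$.
\end{proof}

The next lemma expresses the Orr mechanism in the channel.

\begin{lemma}\label{lem:elliptic}
For $g\in L^2(0,1)$ and $\xi\in\R$,
\begin{equation}\label{eq:elliptic}
N[\al^2G_\al g](\xi)\le C\ka(\xi)\big(N[g](\xi)+N[g](0)\big)\le C\ka(\xi)\|g\|_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\al^2G_\al g$, $E=e^{-i\al\xi u}$ and $\rho\in H^2(0,1)$. Put
\[
\gamma(y)=(E\rho)(0)\frac{\sinh\al(1-y)}{\sinh\al}+(E\rho)(1)\frac{\sinh\al y}{\sinh\al}.
\]
Then $\gamma''=\al^2\gamma$ and $\|\gamma\|_2\le C\al^{-1/2}\|\rho\|_{L^\infty}\le C\|\rho\|_1$. Both $w$ and $E\rho-\gamma$ vanish on the boundary, so
\begin{align*}
(g,E\rho-\gamma)&=\big(w,(1-\al^{-2}\pa_y^2)(E\rho)\big)\\
&=\xi^2\big(Ew,(u')^2\rho\big)+i\xi\al^{-1}(Ew,2u'\rho'+u''\rho)+(Ew,\rho-\al^{-2}\rho'').
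\end{align*}
Taking the supremum over $\|(u')^2\rho\|_2\le1$, we find
\[
\xi^2\|Ew\|_{-2}\le C\big(\|Eg\|_{-2}+\|g\|_{-2}+|\xi|\,\|Ew\|_{-1}+\|w\|_0\big).
\]
By Lemma \ref{lem:N}(1), $C|\xi|\,\|Ew\|_{-1}\le\frac12\xi^2\|Ew\|_{-2}+C'\|w\|_0$, and the first of these terms can be absorbed. It remains to note that $\|Ew\|_{-2}\le\|w\|_0\le C\|g\|_{-2}$ by \eqref{eq:G}.
\end{proof}

\section{Uniform estimates for large wave numbers}\label{sec:large}

\begin{proposition}\label{prop:large}
There is an integer $\beta\ge1$ such that, for $\al\ge\beta$, we have $\sigma(\La_\al)\subset J$ and \eqref{eq:main} holds with $Q_\al=1$.
\end{proposition}

\begin{proof}
Let $\chi(t)=e^{-i\al t\La_\al}g$. Duhamel's formula reads
\[
\chi(t)-e^{-i\al tu}g=-\frac i\al\int_0^te^{-i\al(t-s)u}\,\al^2G_\al\big(u''\chi(s)\big)\,ds.
\]
Fix $T>0$ and consider the bounded function
\[
n(\eta)=\max_{0\le s\le T}N[\chi(s)](\eta-s).
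\]
For $0\le s\le T$ we have $N[\chi(s)](0)\le n(s)$, and Lemma \ref{lem:N}(2) gives $n\le C\ka*n$. Since $N[u''\chi]\le CN[\chi]$, Lemma \ref{lem:elliptic} yields, for $t\le T$,
\begin{equation}\label{eq:duh}
N\big[\chi(t)-e^{-i\al tu}g\big](\eta-t)
\le\frac C\al\int_0^t\ka(\eta-s)\big(n(\eta)+n(s)\big)ds
\le\frac C\al(\ka*n)(\eta).
\end{equation}
Thus $n\le N[g]+C\al^{-1}\ka*n$. Convolving with $\ka$, we get $\ka*n\le2\ka*N[g]$ for $\al$ large. Inserted in \eqref{eq:duh}, this is \eqref{eq:main} with $Q_\al=1$, as $T$ is arbitrary.

In particular $N[e^{i\al tu}\chi(t)]\le C\ka*N[g]$, so $\|\chi(t)\|_0\le C\|g\|_0$ by Lemma \ref{lem:N}(3). Hence $\La_\al$ has no eigenvalue with $\im c>0$, and $\sigma(\La_\al)\subset J$ by Lemma \ref{lem:spec}.
\end{proof}

\section{The remaining wave numbers}\label{sec:small}

Fix $1\le\al<\beta$. As there are finitely many such $\al$, constants may now depend on $\al$ and $\beta$. The norms attached to different wave numbers are equivalent, and $\ka(\lambda\xi)\sim\ka(\xi)$ for fixed $\lambda>0$. So in this section we rescale $t$ and $\xi$, and use the norms and the function $N$ of wave number $1$. By Proposition \ref{prop:large} and Lemma \ref{lem:N}(2), $S(t)=e^{-it\La_\beta}$ satisfies
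\begin{equation}\label{eq:S}
N[S(t)g](\xi)\le C(\ka*N[g])(\xi+t),\qquad t\ge0.
\end{equation}
To prove \eqref{eq:main}, it suffices to obtain the same bound for $e^{-it\La_\al}Q_\al$.

From \eqref{eq:S} and \eqref{eq:elliptic} we get
\begin{equation}\label{eq:SG}
N[S(t)G_\beta h](\xi)\le C\ka(\xi+t)\|h\|_0.
\end{equation}
With $\mu=\beta^2-\al^2$, we have
\begin{equation}\label{eq:res}
G_\al=G_\beta+\mu G_\beta G_\al,\qquad \La_\al=\La_\beta+\mu G_\beta G_\al u''.
\end{equation}
This suggests introducing the compact operators
\[
K(t)=i\mu\,G_\al u''S(t)G_\beta
\]
on $L^2(0,1)$. By \eqref{eq:G}, and \eqref{eq:SG} at $\xi=0$, they satisfy $\|K(t)\|\le C\ka(t)$. The Laplace transform $\widetilde K(c)=\int_0^\infty e^{ict}K(t)\,dt$ is therefore compact and norm continuous for $\im c\ge0$, and tends to zero as $|c|\to\infty$. Moreover,
\[
\widetilde K(c)=\mu\,G_\al u''(\La_\beta-c)^{-1}G_\beta\qquad\text{for }\im c>0.
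\]

\subsection{The Penrose condition}

\begin{lemma}\label{lem:penrose}
There is $\eps_0>0$ such that $1+\widetilde K(c)$ is invertible for $0\le\im c\le\eps_0$, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
By the properties just listed and the Fredholm alternative, it is enough to prove injectivity for real $c$. Suppose that $\phi+\widetilde K(c)\phi=0$. For $z=c+i\eps$, $\eps>0$, set
\[
g_\eps=-\mu(\La_\beta-z)^{-1}G_\beta\phi,\qquad
\phi_\eps=G_\beta(u''g_\eps+\mu\phi)\in H^2\cap H^1_0.
\]
As $\eps\to0$, $G_\al u''g_\eps=-\widetilde K(z)\phi\to\phi$ in $L^2$. Since $G_\beta=(1-\mu G_\beta)G_\al$, also $\phi_\eps\to\phi$ in $L^2$. The definition of $g_\eps$ says that $(u-z)g_\eps=-\phi_\eps$, so
\begin{equation}\label{eq:ray}
-\phi_\eps''+\beta^2\phi_\eps+\frac{u''\phi_\eps}{u-z}=\mu\phi.
\end{equation}
To pass to the limit we use the identity
\begin{equation}\label{eq:log}
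\int_0^1\frac F{u-z}\,dy=-\int_0^1\Big(\frac F{u'}\Big)'\log(u-z)\,dy,\qquad F\in H^1_0,
\end{equation}
in which $\log(u-z)$ converges in $L^2$ as $\eps\to0$.

Test \eqref{eq:ray} with $\bar\phi_\eps$. The real part and \eqref{eq:log} give
\[
\|\phi_\eps'\|_0^2\le C+C\|\phi_\eps\|_{L^\infty}\|\phi_\eps'\|_0\le C+C\|\phi_\eps'\|_0^{3/2},
\]
with $C$ independent of small $\eps$. Hence $\phi_\eps\to\phi$ weakly in $H^1_0$ and uniformly. The imaginary part gives
\[
\int_0^1\frac{\eps\,u''|\phi_\eps|^2}{(u-c)^2+\eps^2}\,dy=\mu\im(\phi,\bar\phi_\eps)\longrightarrow0.
\]
If $c=u(y_c)$ with $0<y_c<1$, the left side tends to $\pi u''(y_c)|\phi(y_c)|^2/u'(y_c)$. As $\phi$ vanishes at the endpoints, in all cases $u''\phi=0$ wherever $u=c$. By Hardy's inequality,
\[
f=-\frac{u''\phi}{u-c}\in L^2(0,1).
\]
Now $u''(\phi_\eps-\phi)/(u-z)\to0$ in distributions by \eqref{eq:log}, and $u''\phi/(u-z)\to-f$ by dominated convergence. The limit of \eqref{eq:ray} is therefore $-\phi''+\al^2\phi=f$. This means that $\phi=G_\al f$ and $L_\al f=cf$. By Lemma \ref{lem:spec}, $f=0$, and so $\phi=0$.
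\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
It remains to prove \eqref{eq:S} with $S(t)$ replaced by $e^{-it\La_\al}Q_\al$.

\medskip
{\bf Step 1.} The projection.
\medskip

Suppose that $\La_\al g=cg$ with $0<\im c\le\eps_0$, and let $\phi=G_\al u''g$. By \eqref{eq:res}, $g=-\mu(\La_\beta-c)^{-1}G_\beta\phi$, whence $\phi+\widetilde K(c)\phi=0$. So $\phi=0$ and $g=0$.

By Lemma \ref{lem:spec}, it follows that $\sigma(L_\al)\setminus J$ is finite, and that $P_\al^\top g=\sum_j(g,f_j)g_j$ is a finite sum with $f_j,g_j\in H^2\cap H^1_0=G_\al L^2$. Then \eqref{eq:elliptic} and Lemma \ref{lem:N}(2) give
\[
N[P_\al^\top g](\xi)\le C\ka(\xi)N[g](0)\le C(\ka*N[g])(\xi).
\]
Thus $N[Q_\al g]\le C\ka*N[g]$, and we may assume that $g=Q_\al g$.

\medskip
{\bf Step 2.} The Volterra equation.
\medskip

Let $\chi(t)=e^{-it\La_\al}g$ and $\phi(t)=G_\al u''\chi(t)$. On the range of $Q_\al$ the bounded operator $\La_\al$ has real spectrum, so $\|\phi(t)\|_0=O(e^{\eps t})$ for every $\eps>0$. By \eqref{eq:res},
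\begin{equation}\label{eq:duh2}
\chi(t)=S(t)g-i\mu\int_0^tS(t-s)G_\beta\phi(s)\,ds.
\end{equation}
Applying $G_\al u''$, we obtain
\[
\phi(t)+\int_0^tK(t-s)\phi(s)\,ds=G_\al u''S(t)g.
\]
By \eqref{eq:G} and \eqref{eq:S}, the right side has $L^2$ norm at most $C(\ka*N[g])(t)$. In view of Lemma \ref{lem:penrose}, Lemma \ref{lem:volterra} in the appendix applies and gives
\[
\int_0^\infty\ka(\eta-s)\|\phi(s)\|_0\,ds\le C(\ka*N[g])(\eta),\qquad\eta\in\R.
\]
Returning to \eqref{eq:duh2} and using \eqref{eq:S} and \eqref{eq:SG}, we conclude that
\begin{align*}
N[\chi(t)](\xi)&\le C(\ka*N[g])(\xi+t)+C\int_0^t\ka(\xi+t-s)\|\phi(s)\|_0\,ds\\
&\le C(\ka*N[g])(\xi+t).
\end{align*}
This proves Proposition \ref{prop:main}.\qed

\section{Proof of Theorem \ref{thm:main}}

We return to the norms of wave number $\al$, and note that $\|f\|_k\le\|f\|_{H^k}\le\al^k\|f\|_k$. Write
\[
f=\widehat\om_0(\al,\cdot),\qquad
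W(t)=e^{i\al tu}\widehat\om(t,\al,\cdot),\qquad
\Psi(t)=\al^2\widehat\psi(t,\al,\cdot).
\]
Then $W(t)$ is the Fourier coefficient of $\om(t,x+tu(y),y)$, and
\begin{equation}\label{eq:V}
\|\widehat V(t,\al,\cdot)\|_{L^2}=\al^{-1}\|\Psi(t)\|_1,\qquad
\|\widehat{V^2}(t,\al,\cdot)\|_{L^2}=\al^{-1}\|\Psi(t)\|_0.
\end{equation}
Since $P_\al f=0$, we have $(\widehat\om(t,\al,\cdot),g)=(f,e^{-i\al t\La_\al}Q_\al g)$ for every $g\in L^2$.

\subsection{Decay estimates}

Take $g=\al^2G_\al h$, so that $N[g]\le C\ka\|h\|_0$ by \eqref{eq:elliptic}. Then \eqref{eq:main} at $\xi=0$ gives
\begin{equation}\label{eq:t2}
|(\Psi(t),h)|\le\|f\|_2\,N\big[e^{-i\al t\La_\al}Q_\al g\big](0)\le C\langle t\rangle^{-2}\|f\|_2\|h\|_0.
\end{equation}
By \eqref{eq:V}, part 2 follows on summing the squares over $\al$.

Next, for any $g\in L^2$,
\[
(W(t)-f,g)=(f,h),\qquad h=\big(e^{-i\al t\La_\al}Q_\al-e^{-i\al tu}\big)e^{i\al tu}g.
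\]
As $N[e^{i\al tu}g](\xi)=N[g](\xi-t)$, the estimate \eqref{eq:main} says that $N[h]\le C\al^{-1}\ka*N[g]$. By Lemma \ref{lem:N}(3), $\|h\|_{-k}\le C\al^{-1}\|g\|_{-k}$ for $k=0,1$. Since $L^2$ is dense in the dual of $H^k$, we obtain
\begin{equation}\label{eq:W}
\|W(t)-f\|_k\le C\al^{-1}\|f\|_k,\qquad k=0,1.
\end{equation}
Now $\Psi$ vanishes on the boundary. Estimating directly for $t\le1$, and integrating by parts once for $t\ge1$, we get
\[
\|\Psi\|_1^2=\int_0^1e^{-i\al tu}W\overline\Psi\,dy\le C\langle t\rangle^{-1}\|W\|_1\|\Psi\|_1.
\]
Hence $\|\Psi(t)\|_1\le C\langle t\rangle^{-1}\|f\|_1$, and part 1 follows from \eqref{eq:V}.

\subsection{Scattering}

If $f\in H^2\cap\ker P_\al$, then $\pa_tW=-i\al^{-1}u''e^{i\al tu}\Psi$ belongs to $L^1(0,\infty;L^2)$ by \eqref{eq:t2}, so $W(t)$ converges in $L^2$. Such $f$ are dense in $\ker P_\al$, because $P_\al$ maps $L^2$ into $H^2$. By \eqref{eq:W} with $k=0$, the limit $W_\infty$ of $W(t)$ exists in $L^2$ for every $f\in\ker P_\al$. By weak lower semicontinuity, \eqref{eq:W} holds for $W_\infty$ as well. Therefore
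\[
\|W_\infty\|_{H^k}\le C\|f\|_{H^k}\quad(k=0,1),\qquad
\|W(t)-W_\infty\|_{L^2}\le C\al^{-1}\|f\|_{L^2}.
\]
Let $\om_\infty$ have the Fourier coefficients $W_\infty$. The first bound shows that $\om_\infty\in H^{-1}_xH^k_y$. The second allows us to apply dominated convergence to the sum over $\al$, and part 3 follows.\qed

\section{Appendix}

For completeness we prove the Wiener-type lemma used in Section \ref{sec:small}, by the localization argument of \cite{Sj}. Functions on $[0,\infty)$ are extended by zero to $\R$.

\begin{lemma}\label{lem:volterra}
Let $H$ be a Hilbert space and let $K:[0,\infty)\to\mathcal B(H)$ be continuous, with $\|K(t)\|\le C\ka(t)$. Assume that $1+\widetilde K(c)$ has a uniformly bounded inverse for $0<\im c\le\eps_0$. Let $\phi\in C([0,\infty);H)$ be $O(e^{\eps t})$ for every $\eps>0$. If $\phi_0=\phi+K*\phi$ satisfies $\|\phi_0\|\le\ka*m$ for some bounded $m\ge0$, then
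\[
\ka*\|\phi\|\le C\,\ka*m\quad\text{on }\R,
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
We multiply $\phi$, $\phi_0$ and $K$ by $e^{-\eps t}$, $0<\eps\le\eps_0$, and keep the same names. No constant below depends on $\eps$, so we can let $\eps\to0$ at the end. Now $\phi$ is bounded, and Plancherel's theorem gives
\begin{equation}\label{eq:pl}
\|F\|_{L^2}\le C\|F+K*F\|_{L^2},\qquad F\in L^2(\R;H).
\end{equation}
For $T\ge1$ and $j\in\mathbb Z$, let
\[
I_j=[jT,(j+1)T),\qquad b_j=\|\phi\|_{L^2(I_j)},\qquad
\theta_j(t)=\big(1-T^{-1}\operatorname{dist}(t,I_j)\big)_+.
\]
We apply \eqref{eq:pl} to $F=\theta_j\phi$, for which
\[
(F+K*F)(t)=\theta_j(t)\phi_0(t)+\sum_l\int_{I_l}\big(\theta_j(s)-\theta_j(t)\big)K(t-s)\phi(s)\,ds.
\]
By Young's inequality, the $L^2$ norm of the $l$-th integral is at most
\[
Cb_l\int_\R\min(1,|t|/T)\,\ka(t)\,dt\le CT^{-1/2}b_l.
\]
If $|l-j|\ge3$, then $\theta_j(s)=0$ on $I_l$, and $|t-s|\ge T|l-j|/3$ for $t$ in the support of $\theta_j$. In that case the Cauchy--Schwarz inequality gives the better bound $CT^{-1}|l-j|^{-2}b_l$. Altogether,
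\[
b_j\le C\|\theta_j\phi_0\|_{L^2}+CT^{-1/2}\sum_l\ka(j-l)b_l,
\]
with $C$ independent of $T$. We convolve this inequality with $\ka$ on $\mathbb Z$, and fix $T$ so large that the last term is absorbed. Since $\|\theta_l\phi_0\|_{L^2}\le C_T(\ka*m)(lT)$, we obtain, for $t\in I_j$,
\begin{align*}
(\ka*\|\phi\|)(t)&\le C_T\sum_l\ka(j-l)b_l\\
&\le C_T\sum_l\ka(j-l)(\ka*m)(lT)\le C_T(\ka*m)(t).\qedhere
\end{align*}
\end{proof}

\end{document}
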